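\documentclass[a4paper, reqno, 12pt]{amsart}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\a{\alpha}
\def\s{\sigma}
\def\l{\lambda}
\def\<{\langle}
\def\>{\rangle}
\def\tW{\tilde W}
\def\brG{\breve G}
\def\brI{\breve I}
\def\brK{\breve K}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\av}{\mathrm{av}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\Shord}{Sh_K^{\mu\text{-}\mathrm{ord}}}
\DeclareMathOperator{\Adm}{Adm}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Int}{Int}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\begin{document}

\title[The He--Nie theorem on the $\mu$-ordinary locus]{An elementary proof of the He--Nie theorem on the $\mu$-ordinary locus}
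\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the He--Rapoport axioms, He and Nie expressed the $\mu$-ordinary locus of a Shimura variety at parahoric level as a union of maximal Ekedahl--Kottwitz--Oort--Rapoport strata, and determined when it is dense. We derive both results directly from the axioms. The main tool is the subadditivity of the length function along twisted powers. It replaces Deligne--Lusztig reduction, the theory of minimal length elements and the classification of straight conjugacy classes.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} By work of Koblitz \cite{Kob} and of Norman and Oort \cite{NO}, a generic principally polarized abelian variety in characteristic $p$ is ordinary. For other Shimura varieties, the role of the ordinary locus is played by the $\mu$-ordinary locus. At hyperspecial level, its density is due to Wedhorn \cite{We} for PEL type and to Wortmann \cite{Wo} for Hodge type, and it coincides with the open Ekedahl--Oort stratum \cite{Mo, Wo}. At Iwahori level, density already fails for Hilbert--Blumenthal surfaces \cite{St}.

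He and Nie \cite{HN2} treated an arbitrary parahoric level $K$. They work under the axioms of He and Rapoport \cite{HR} and use the Ekedahl--Kottwitz--Oort--Rapoport (EKOR) strata $EKOR_{K,x}$ of the special fiber $Sh_K$.

\subsection{} This paper gives a simpler proof of their result, in the same generality. Let $W_0$ be the relative Weyl group and $\tW$ the Iwahori--Weyl group of the $p$-adic group $G$. Let $W_K \subset \tW$ be the Weyl group of $K$, and ${}^K\tW$ the set of shortest representatives of $W_K \backslash \tW$. Put
\[
\Lambda=W_0(\mu), \quad \Lambda_K=\{\l \in \Lambda;\ t^\l \in {}^K\tW\}, \quad \Lambda_{\str}=\{\l \in \Lambda;\ t^\l \text{ is $\s$-straight}\}.
\]
The two statements below are \cite[Theorems 2.6 and 2.7]{HN2}, which are the precise forms of Theorems 0.1 and 0.2 there. We prove them as Theorems \ref{union} and \ref{density}.

\begin{theorem}[He--Nie]
Assume the axioms of \cite{HR}. Then
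\[
\Shord=\bigsqcup_{\l \in \Lambda_K \cap \Lambda_{\str}} EKOR_{K, t^\l},
\]
and all strata on the right are maximal. For quasi-split $G$ one has $\Lambda_{\str}=W_0^\s(\mu)$.
\end{theorem}

\begin{theorem}[He--Nie]
Assume the axioms of \cite{HR}. Then $\Shord$ is dense if and only if it is the union of all maximal EKOR strata, if and only if $\Lambda_K \subset \Lambda_{\str}$. For quasi-split $G$ this happens exactly when $p(W_K) W_0^\s W_\mu=W_0$.
\end{theorem}

In these statements $p: \tW \to W_0$ is the projection, $W_0^\s$ is the subgroup fixed by the Frobenius $\s$, and $W_\mu$ is the subgroup fixing $\mu$. The theorems are unconditional wherever the axioms are known, for instance in the PEL cases of \cite{HZ}.

\subsection{} The proof in \cite{HN2} rests on a description of the $\s$-conjugacy classes that meet the closure of an Iwahori double coset \cite[\S 2]{H2}, and on the classification of $\s$-conjugacy classes by straight classes of $\tW$ \cite[\S 3]{H1}. These depend in turn on Deligne--Lusztig reduction and on the theory of minimal length elements \cite{HN1}. The proof also invokes Mazur's inequality and the compatibility of admissible sets from \cite{H2}, and the closure relations of EKOR strata \cite[Theorem 6.15]{HR}. The later discussion of $\mu$-ordinary classes by Kisin and Zhou \cite{KZ} likewise draws on \cite{H1, H2}.

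We use none of these results. For $g$ in the Iwahori double coset of $w$, put $\ell(g)=\ell(w)$ and $g_n=g\s(g) \cdots \s^{n-1}(g)$. The sequence $\ell(g_n)$ is subadditive, and by the definition of the Newton point $\nu(g)$ it grows at the rate $\<\nu(g), 2\rho\>$. Hence
\[
\<\nu(g), 2\rho\> \le \ell(g_n)/n \le \ell(w) \qquad \text{for all } n \ge 1.
\]
If $w$ is admissible and $g$ is $\mu$-ordinary, the left side equals $\<\mu, 2\rho\>$ and the right side is at most $\<\mu, 2\rho\>$. So equality holds throughout, and this forces $w$ to be a straight translation. The converse is read off from the same powers $g_n$.

The rest of the proof consists of two short lemmas. One is proved by taking the longest element of a double coset, the other by taking the shortest element of a coset. Apart from the axioms and the definitions of the strata, the inputs are the multiplication rule for Iwahori double cosets, Kottwitz's characterization of the slope homomorphism, and textbook facts on Coxeter groups.

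\subsection{} Several of the ideas have precedents. Recovering Newton slopes from the Hodge slopes of iterates goes back to Katz \cite[\S 1.4]{Ka}. The closest relative of Proposition \ref{powers} is the last step of He's paper \cite{H3}. There the lengths of twisted powers of a generic element are compared, up to bounded error, with those of a straight representative supplied by the reduction method. Baumgartner, Parkinson and Ramagge \cite{BPR} relate straightness to tidiness for automorphisms of buildings in a similar way.

The statement of Lemma \ref{adm} is known: see \cite{Ri}, \cite[Theorem 6.1]{H2}, \cite[Proposition 5.1]{HH} and \cite[Proposition 2.1]{HN2}. The passage from Iwahori level to level $K$ in \S\ref{strata} follows \cite[\S 6]{HR}. What we borrow from the arguments of \cite{HN2} is indicated where it occurs.

\section{Preliminary}

\subsection{} Let $G$ be the reductive group over $\BQ_p$ and $\{\mu\}$ the conjugacy class of cocharacters attached to a Shimura datum. Fix a parahoric subgroup $K \subset G(\BQ_p)$ and an Iwahori subgroup $I \subset K$. Let $\breve\BQ_p$ be the completed maximal unramified extension of $\BQ_p$, with Frobenius $\s$ and absolute Galois group $\Gamma_0$. Write $\brI \subset \brK \subset \brG=G(\breve\BQ_p)$ for the corresponding groups over $\breve\BQ_p$.

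Choose a maximal $\breve\BQ_p$-split torus $S$, defined over $\BQ_p$ and containing a maximal $\BQ_p$-split torus, whose apartment contains the alcove $\mathfrak a$ of $\brI$. Let $T$ be its centralizer. A special vertex of $\mathfrak a$ gives a splitting $\tW=X_*(T)_{\Gamma_0} \rtimes W_0$. For $\chi \in X_*(S)$ and a uniformizer $\varpi$, the element $\chi(\varpi)$ represents $t^\chi$. We identify the apartment with $V=X_*(T)_{\Gamma_0} \otimes \BR=X_*(S) \otimes \BR$, so that $t^\l$ acts by adding $\l$. The affine roots are the functions $\a+k$, where $k \in \BZ$ and $\a$ lies in a reduced root system $\Sigma$ with Weyl group $W_0$. See \cite{HaR} for background.

The Frobenius acts on $\tW$ with finite order $r$ and preserves the length $\ell$. It acts linearly on $V$, preserving $\Sigma$, and $\s(t^\l)=t^{\s(\l)}$. Fix positive roots $\Sigma^+$, with sum $2\rho$. If $G$ is quasi-split they are taken, as usual, to be $\s$-stable. In general, let $\s_0$ be the element of $W_0\s \subset GL(V)$ that preserves $\Sigma^+$.

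We write $\mu$ for the image in $X_*(T)_{\Gamma_0}$ of the dominant member of $\{\mu\}$, and $\mu^\diamond \in V$ for its $\s_0$-average. The orbit $\Lambda=W_0(\mu)$ lies in one coset of the coroot lattice of $\Sigma$, so it embeds in $V$.

\subsection{}\label{trans} Counting the walls between $\mathfrak a$ and $\mathfrak a+\l$ gives
\begin{equation}\label{length}
\ell(t^\l)=\sum_{\a \in \Sigma^+} |\<\l, \a\>|.
\end{equation}
Thus the elements $t^\l$ with $\l \in \Lambda$ all have length
\[
d:=\<\mu, 2\rho\>=\<\mu^\diamond, 2\rho\>,
\]
and all other elements of $\Adm(\mu)=\{w \in \tW;\ w \le t^\l \text{ for some } \l \in \Lambda\}$ are shorter.

Let $\Delta_K \subset \Sigma$ consist of the linear parts of the simple affine roots whose reflections generate $W_K$. It is a $\s$-stable base of a root subsystem with Weyl group $p(W_K)$. A simple affine root takes values in $(0,1)$ on $\mathfrak a$. So it is positive on $\mathfrak a+\l$ exactly when its linear part is nonnegative on $\l$. Hence $t^\l \in {}^K\tW$ if and only if $\l$ is $\Delta_K$-dominant. In particular, \emph{each $p(W_K)$-orbit in $\Lambda$ contains exactly one element of $\Lambda_K$}.

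\subsection{} For $g \in \brI w \brI$ put $\pos(g)=w$ and $\ell(g)=\ell(w)$. For a simple reflection $s$, the product $\brI s \brI w \brI$ lies in $\brI sw \brI \cup \brI w \brI$, and equals $\brI sw \brI$ if $sw>w$. By induction on length and by symmetry, we get the following for $g, h \in \brG$.

\begin{itemize}
\item[(B1)] $\pos(gh)=x\pos(h)=\pos(g)\,y$ for some $x \le \pos(g)$ and $y \le \pos(h)$. In particular, $\ell(gh) \le \ell(g)+\ell(h)$.
\item[(B2)] If $\pos(g)\pos(h)$ has length $\ell(g)+\ell(h)$, then it equals $\pos(gh)$.
\end{itemize}

For $g$ in $\brG$ or in $\tW$, put $g_n=g\s(g) \cdots \s^{n-1}(g)$. An element $w \in \tW$ is \emph{$\s$-straight} if $\ell(w_n)=n\ell(w)$ for all $n \ge 1$.

The slope homomorphism $\nu_g$ of $g \in \brG$ is a rational cocharacter of $G$ over $\breve\BQ_p$. It is characterized in \cite[\S 4.3]{Ko1} by the following property.

\begin{itemize}
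\item[(N)] There are $m \ge 1$, $c \in \brG$ and a uniformizer $\varpi$ of $\BQ_p$ such that $\chi=\Int(c) \circ m\nu_g$ is a cocharacter fixed by $\s^m$, and $c\, g_m\, \s^m(c)^{-1}=\chi(\varpi)$.
\end{itemize}

The \emph{Newton point} $\nu(g)$ is the dominant element of $X_*(S) \otimes \BQ$ that is $\brG$-conjugate to $\nu_g$. It depends only on the $\s$-conjugacy class of $g$.

\subsection{} Fix the level away from $p$. We assume throughout that integral models exist and satisfy Axioms 1--5 of \cite[\S 3]{HR}. We identify the special fibers $Sh_I$ and $Sh_K$ with their sets of $\overline{\mathbb F}_p$-points. A subscript $\s$ indicates that a group acts on $\brG$ by $\s$-conjugation. The axioms are used in the following form.

\begin{itemize}
\item[(A1)] There is a proper surjective morphism $\pi: Sh_I \to Sh_K$.
\item[(A2)] There are maps $\Upsilon_I: Sh_I \to \brG/\brI_\s$ and $\Upsilon_K: Sh_K \to \brG/\brK_\s$, compatible with $\pi$. Each nonempty fiber of $\Upsilon_I$ is mapped by $\pi$ onto the corresponding fiber of $\Upsilon_K$. The Newton strata are the preimages of the $\s$-conjugacy classes of $\brG$.
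\item[(A3)] The image of $\Upsilon_I$ is $\bigcup_{w \in \Adm(\mu)} \brI w \brI/\brI_\s$. For $w \in \Adm(\mu)$, the closure of $KR_w=\Upsilon_I^{-1}(\brI w \brI)$ is $\bigcup_{w' \le w} KR_{w'}$.
\end{itemize}

Here (A1) is part of Axiom 1 and (A2) is part of Axiom 4. The closure relation in (A3) is pulled back from the local model along the smooth morphism of Axiom 2. The minimal stratum is nonempty by Axiom 5, so every $KR_w$ is nonempty. Finally, by Axiom 4, the image of $\Upsilon_I$ is a union of full double cosets.

\subsection{}\label{strata} For $w \in \tW$ put $Z_w=\Upsilon_K^{-1}(\brK_\s \cdot \brI w \brI)$. The EKOR stratification is defined by the partition $\brG=\bigsqcup_{x \in {}^K\tW} \brK_\s \cdot \brI x \brI$ of \cite[\S 6.1]{HR}. Its strata are the nonempty sets among the $EKOR_{K,x}=Z_x$ with $x \in {}^K\tW$. A stratum is \emph{maximal} if it is not contained in the closure of another one.

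By (A2) and (A3), we have $Z_w=\pi(KR_w)$ for $w \in \Adm(\mu)$. Since $\pi$ is surjective and closed, these sets cover $Sh_K$ and satisfy
\begin{equation}\label{closure}
Z_w \neq \emptyset, \qquad \overline{Z_w}=\bigcup_{w' \le w} Z_{w'} \qquad (w \in \Adm(\mu)).
\end{equation}

The \emph{$\mu$-ordinary locus} $\Shord$ is the set of points at which $\nu \circ \Upsilon_K$ equals $\mu^\diamond$. The Kottwitz invariant is constant on the union of the admissible double cosets, and together with the Newton point it determines a $\s$-conjugacy class \cite[\S 4.13]{Ko2}. So $\Shord$ is the Newton stratum considered in \cite{HN2}. We do not need to assume that it is nonempty.

\section{The maximal EKOR strata}

We begin with a lemma on the admissible set. It uses only the lifting and subword properties of the Bruhat order \cite[\S 2.2]{BB}.

\begin{lemma}\label{adm}
If $x \in {}^K\tW \cap W_K \Adm(\mu) W_K$, then $x \le t^\l$ for some $\l \in \Lambda_K$.
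\end{lemma}

\begin{proof}
Let $x \in W_K y W_K$ with $y \le t^{\l'}$ and $\l' \in \Lambda$. Take $\l \in \Lambda_K$ in the $p(W_K)$-orbit of $\l'$. Put $z=w_K t^\l$, where $w_K$ is the longest element of $W_K$.

Every element of $W_K z W_K$ has the form $u t^{\l''}$ with $u \in W_K$ and $\l'' \in \Lambda$, so its length is at most $\ell(w_K)+d=\ell(z)$. Hence $sz<z$ and $zs<z$ for every simple reflection $s \in W_K$. By the lifting property, $\{w;\ w \le z\}$ is therefore a union of $W_K$-double cosets. It contains $t^{\l'}$, hence $y$, hence $x$.

By the subword property, $x=uv$ with $u \in W_K$, $v \le t^\l$ and $\ell(x)=\ell(u)+\ell(v)$. Since $x \in {}^K\tW$, we have $u=1$.
\end{proof}

The next result contains \cite[Proposition 2.1]{HN2}. The length estimate in its proof is the analogue in $\brG$ of the one used there in $\tW$.

\begin{proposition}\label{max}
{\rm (1)} Every EKOR stratum has its index in the finite set $\Adm(\mu)$, and lies in the closure of $EKOR_{K,t^\l}$ for some $\l \in \Lambda_K$.

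{\rm (2)} For $\l \in \Lambda_K$, the set $EKOR_{K,t^\l}$ is nonempty and does not meet the closure of any other stratum.

Consequently, the maximal strata are exactly the $EKOR_{K,t^\l}$ with $\l \in \Lambda_K$.
\end{proposition}

\begin{proof}
(1) A stratum $Z_x$ meets some $Z_w$ with $w \in \Adm(\mu)$. Then $\brK x \brK=\brK w \brK$, that is, $x \in W_K w W_K$. Now apply Lemma \ref{adm} and \eqref{closure}.

(2) Nonemptiness is part of \eqref{closure}. Let $g \in \brI t^\l \brI$ and $k \in \brK$. Since $\pos(k) \in W_K$ and $t^\l \in {}^K\tW$, (B2) and (B1) give
\[
\ell(k)+d=\ell(kg) \le \ell(kg\s(k)^{-1})+\ell(k).
\]
So every element of $\brK_\s \cdot \brI t^\l \brI$ has length at least $d$, and $Z_{t^\l}$ misses every $Z_w$ with $\ell(w)<d$. By (1) and \eqref{closure}, the closure of another stratum $Z_x$ is the union of $Z_x$ and of sets $Z_w$ with $\ell(w)<\ell(x) \le d$.
\end{proof}

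\section{The $\mu$-ordinary locus and its density}

\subsection{} We first compare the twisted powers of an element with its Newton point. ``Sufficiently divisible'' means divisible by some fixed positive integer.

\begin{proposition}\label{powers}
Let $w \in \tW$ and $g \in \brI w \brI$, and put $\nu=\nu(g)$.

{\rm (1)} There is a finite set $F \subset \tW$ such that $\pos(g_n) \in F\, t^{n\nu} F$ for all sufficiently divisible $n$.

{\rm (2)} We have $\<\nu, 2\rho\> \le \ell(w)$, with equality if and only if $w$ is $\s$-straight. In that case $\pos(g_n)=w_n$ for all $n$.
\end{proposition}

\begin{proof}
(1) Take $m, c, \varpi, \chi$ as in (N), and $h \in \brG$ with $\chi=\Int(h) \circ m\nu$. Let $n$ be divisible by $m$ and by $r$. The product $g_n=g_m \s^m(g_m) \cdots \s^{n-m}(g_m)$ telescopes to
\[
g_n=c^{-1} \chi(\varpi)^{n/m} \s^n(c)=c^{-1}h \cdot (n\nu)(\varpi) \cdot h^{-1} \cdot \s^n(c).
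\]
By (B1), $\pos(g_n)=x\, t^{n\nu} y y'$ with $x \le \pos(c^{-1}h)$, $y \le \pos(h^{-1})$ and $y' \le \s^n(\pos(c))=\pos(c)$. These bounds do not depend on $n$.

(2) By (1) and \eqref{length}, $\ell(g_N)=N\<\nu, 2\rho\>+O(1)$ for sufficiently divisible $N$. Fix any $n \ge 1$. By (B1), $\ell(g_{kn}) \le k\,\ell(g_n) \le kn\,\ell(w)$. Divide by $k$ and let $k \to \infty$ through sufficiently divisible integers. This gives
\[
n\<\nu, 2\rho\> \le \ell(g_n) \le n\,\ell(w).
\]

Suppose that $\<\nu, 2\rho\>=\ell(w)$. Then $\ell(g_n)=n\,\ell(w)$ for all $n$. By (B1), $\pos(g_{n+1})=\pos(g_n)\,y$ with $y \le \s^n(w)$, and comparing lengths gives $y=\s^n(w)$. Hence $\pos(g_n)=w_n$ for all $n$, and $w$ is $\s$-straight.

Conversely, if $w$ is $\s$-straight, then $\pos(g_n)=w_n$ by (B2). So $\ell(g_n)=n\,\ell(w)$ for all $n$, and $\<\nu, 2\rho\>=\ell(w)$.
\end{proof}

Taking for $g$ a representative $\dot w$ of $w$, we see that our definition of straightness agrees with the definition $\ell(w)=\<\nu(\dot w), 2\rho\>$ used in \cite{HN2}.

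\subsection{}\label{straight} We next look at straight translations. For $\l \in \Lambda$ we have $(t^\l)_n=t^{\l+\s(\l)+\cdots+\s^{n-1}(\l)}$. By \eqref{length} and the equality case of the triangle inequality, \emph{$\l \in \Lambda_{\str}$ if and only if no root takes both a positive and a negative value on the $\s$-orbit of $\l$}. This observation also appears in the proof of \cite[Proposition 2.12]{HN2}. Write $\l^{\av}=\frac1r \sum_{i=0}^{r-1} \s^i(\l) \in V$. Two consequences are immediate.

\begin{itemize}
\item[(a)] The set $\Lambda_{\str}$ is stable under $W_0^\s$.
\item[(b)] If $\l \in \Lambda_{\str}$, a root that is nonnegative on $\l^{\av}$ is nonnegative on every $\s^i(\l)$.
\end{itemize}

The following lemma will be applied twice, once to the simple roots and once to $\Delta_K$. As in the last step of the proof of \cite[Theorem 2.7]{HN2}, invariance under $\s$ comes from uniqueness.

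\begin{lemma}\label{fixed}
Let $\Delta$ be a $\s$-stable base of a root subsystem of $\Sigma$, with Weyl group $W_\Delta$. For $\l \in \Lambda_{\str}$, there is $u \in W_\Delta \cap W_0^\s$ such that $u(\l)$ is $\Delta$-dominant.
\end{lemma}

\begin{proof}
The elements of $W_\Delta$ that make $\l^{\av}$ $\Delta$-dominant form a coset of a standard parabolic subgroup of $W_\Delta$. Since $\s$ fixes $\l^{\av}$ and permutes $\Delta$, it preserves this coset and the length function of $W_\Delta$. So it fixes the unique shortest element $u$ of the coset. For $\a \in \Delta$, the root $u^{-1}(\a)$ is nonnegative on $\l^{\av}$, and hence on $\l$ by (b).
\end{proof}

\subsection{} We can now determine the $\mu$-ordinary locus.

\begin{theorem}\label{union}
The locus $\Shord$ is the disjoint union of the maximal strata $EKOR_{K,t^\l}$ with $\l \in \Lambda_K \cap \Lambda_{\str}$. If $G$ is quasi-split, then $\Lambda_{\str}=W_0^\s(\mu)$.
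\end{theorem}

\begin{proof}
Let $w \in \Adm(\mu)$ and $g \in \brI w \brI$. By Proposition \ref{max}, the first assertion follows once we show that
\[
\nu(g)=\mu^\diamond \iff w=t^\l \text{ for some } \l \in \Lambda_{\str}.
\]

If $\nu(g)=\mu^\diamond$, then $d=\<\nu(g), 2\rho\> \le \ell(w) \le d$ by Proposition \ref{powers} (2). Equality in the first inequality says that $w$ is $\s$-straight. Equality in the second says that $w=t^\l$ with $\l \in \Lambda$.

Conversely, let $w=t^\l$ with $\l \in \Lambda_{\str}$. Choose $z \in W_0$ with $z(\l^{\av})$ dominant. By \S\ref{straight} (b), $z\s^i(\l)$ is dominant for every $i$. It is $W_0$-conjugate to $\s_0^i(\mu)$, hence equal to it. Averaging gives $z(\l^{\av})=\mu^\diamond$.

For sufficiently divisible $n$, the element $w_n$ acts on $V$ by adding $n\l^{\av}$, and it lies in $F\, t^{n\nu(g)} F$ by Proposition \ref{powers}. Evaluating at $0 \in V$, we find that $n\l^{\av}$ stays at bounded distance from the orbit $W_0(n\nu(g))$. Dividing by $n$ gives $\l^{\av} \in W_0(\nu(g))$. Therefore $\nu(g)=\mu^\diamond$.

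Finally, let $G$ be quasi-split. All $\s^i(\mu)$ are dominant, so $\mu \in \Lambda_{\str}$, and $W_0^\s(\mu) \subset \Lambda_{\str}$ by \S\ref{straight} (a). The opposite inclusion is Lemma \ref{fixed} for the set $\Delta$ of simple roots.
\end{proof}

\subsection{} It remains to prove the criteria for density.

\begin{theorem}\label{density}
Consider the following statements.

{\rm (1)} $\Shord$ is dense in $Sh_K$.

{\rm (2)} $\Shord$ is the union of all maximal EKOR strata.

{\rm (3)} $\Lambda_K \subset \Lambda_{\str}$.

{\rm (4)} $p(W_K) W_0^\s W_\mu=W_0$.

\noindent Then {\rm (1)}, {\rm (2)} and {\rm (3)} are equivalent. For quasi-split $G$, all four are equivalent.
\end{theorem}

\begin{proof}
(1)$\Leftrightarrow$(2): By Proposition \ref{max}, a union of maximal strata is dense exactly when none is left out. By Theorem \ref{union}, $\Shord$ is such a union.

(2)$\Leftrightarrow$(3): The maximal strata are indexed by $\Lambda_K$, and those in $\Shord$ by $\Lambda_K \cap \Lambda_{\str}$.

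(3)$\Leftrightarrow$(4): By \S\ref{trans}, each $p(W_K)$-orbit in $\Lambda$ has a unique element in $\Lambda_K$. If the orbit meets $\Lambda_{\str}$, then this element lies in $\Lambda_{\str}$, by Lemma \ref{fixed} for $\Delta=\Delta_K$ and \S\ref{straight} (a). So, for any $G$, (3) is equivalent to
\[
p(W_K)(\Lambda_{\str})=\Lambda.
\]
For quasi-split $G$ this reads $p(W_K)W_0^\s(\mu)=W_0(\mu)$, which is (4).
\end{proof}

\end{document}
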